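\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage[text={145mm,228mm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\oo}{\mathfrak{o}}
\numberwithin{equation}{section}

\begin{document}

\title{On lattice polarizable cubic fourfolds and hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yang and Yu that the moduli space of $M$-polarizable cubic fourfolds is non-empty and irreducible. The required primitive embeddings are constructed and compared by adding and cancelling hyperbolic planes. No discriminant forms, genus theory or strong approximation are needed: the deepest arithmetic input is the Hasse--Minkowski theorem.
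\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many families of cubic fourfolds are best described by the algebraic classes their members carry. For a smooth complex cubic $X\subset\mathbb{P}^5$, these classes form the positive definite lattice $A(X):=H^4(X,\Z)\cap H^{2,2}(X)$, in which lies the square $h_X^2$ of the hyperplane class. Given a lattice $M$, one calls $X$ \emph{$M$-polarizable} if some primitive sublattice of $A(X)$ contains $h_X^2$ and is isometric to $M$. Such cubics form a subset $\CC_M$ of the $20$-dimensional moduli space $\CC$. Hassett \cite{Has00} determined when $\CC_M$ is non-empty for $M$ of rank two, and proved that it is then an irreducible divisor.

Yang--Yu \cite[Theorem 1.1]{YY} extended this to higher rank, and their theorem is a basic tool for studying intersections of Hassett divisors (see e.g. \cite{GN26}). Our purpose is to give it a simpler proof. Write $r(M)$ for the rank of $M$ and $\ell(M)$ for the least number of generators of $M^\vee/M$. A \emph{root} is a vector of square $2$.

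\begin{thm}[Yang--Yu; see Theorem \ref{thm:main}]\label{thm:intro}
Let $M$ be a positive definite lattice with $r(M)\ge2$. Assume that
\begin{enumerate}
\item some $\oo\in M$ has square $3$ and even orthogonal complement;
\item there is no root in $M$; and
\item $r(M)+\ell(M)\le20$.
\end{enumerate}
Then $\CC_M\subset\CC$ is non-empty, Zariski closed and irreducible, and its codimension is $r(M)-1$.
\end{thm}

Through the period map \cite{Voi86,Laz10,Loo09}, the theorem becomes a question about the odd unimodular lattice $\Lambda\cong H^4(X,\Z)$. One has to show that a primitive embedding $M\hookrightarrow\Lambda$ sending $\oo$ to $h_X^2$ exists and is unique up to monodromy. We keep this reduction, which is that of \cite{Has00,YY}, and replace the lattice theory. In \cite[Section 5]{YY}, existence is obtained by regluing $M$ to an even lattice, embedding that in $\mathrm{II}_{20,4}$, and gluing back. Uniqueness is obtained by comparing the discriminant forms of the orthogonal complements, with a separate argument at the prime $2$. These steps invoke four results of Nikulin \cite[1.11.3, 1.12.3, 1.13.5, 1.14.2]{Nik80}, behind which stand the classification of finite quadratic forms, the existence theorem for genera, and strong approximation for spin groups.

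Let us outline our argument. The Gram matrix of $M$ gives an explicit embedding into $\Lambda\oplus U^{\oplus(r(M)-1)}$, where $U$ is the hyperbolic plane. Two lemmas then remove the extra planes one at a time: Lemma \ref{lem:split} finds a plane orthogonal to $M$, and Lemma \ref{lem:move} moves it into standard position. The same two lemmas give uniqueness. Indeed, two embeddings into $\Lambda$ can be matched by an isometry of $\Lambda\oplus U$ that fixes a primitive isotropic vector $e\in U$, and this isometry descends to $e^\perp/\Z e=\Lambda$. Both lemmas are proved in full, and we work with the odd lattice throughout. In addition, one reflection replaces the case analysis of \cite[Lemma 4.8]{YY}, and the sharper existence result \cite[Corollary 5.5]{YY} comes at no extra cost (Corollary \ref{cor:realize}).

The ingredients have a long history. The proof of Lemma \ref{lem:move} is that of Eichler's criterion \cite{Eic52}, as presented by Gritsenko--Hulek--Sankaran \cite[Lemma 3.2, Proposition 3.3]{GHS09}, applied to one vector after another. Integral Witt theorems of this kind go back to Wall \cite{Wal62} and James \cite{Jam68}. Explicit embeddings into sums of hyperbolic planes occur in Looijenga--Peters \cite{LP81}, and cancellation by transvections is a standard device of unitary $K$-theory \cite{Bas73}. The statement of Lemma \ref{lem:split} is Nikulin's \cite[Corollary 1.13.5]{Nik80}; we prove it directly, by the classical projection of a quadric from a rational point. Recently Ludwig \cite{Lud26} applied a generalized Eichler criterion to the irreducibility of special cycles, by an argument that uses \cite[Theorem 1.14.2]{Nik80}. Our contribution is to show that the elementary tools suffice for the whole range (3), even though the Witt index of $\Lambda$ is only $2$.

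\section{Lattices and hyperbolic planes}

In this section we fix our terminology and prove the two lemmas that carry the argument.

\subsection{Lattices}
A \emph{lattice} $L$ is a free $\Z$-module of finite rank with a non-degenerate symmetric integral pairing $(-.-)$. We put $q(x):=\frac12(x.x)$. A \emph{hyperbolic pair} consists of vectors $e,f$ with $q(e)=q(f)=0$ and $(e.f)=1$. It spans a \emph{hyperbolic plane} $U$, which is an orthogonal summand of any lattice containing it.

A sequence of vectors of $L$ is \emph{primitive} if it is part of a basis. If $L$ is unimodular, then some vector of $L$ has any prescribed integer pairings with the members of a primitive sequence. In particular, for a non-degenerate primitive sublattice $M$ of a unimodular lattice $L$, the orthogonal projections identify $L/(M\oplus M^\perp)$ with both $M^\vee/M$ and $(M^\perp)^\vee/M^\perp$. Thus
\begin{equation}\label{eq:length}
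\ell(M^\perp)=\ell(M).
\end{equation}

\begin{defn}
A vector $\oo\in L$ is \emph{distinguished} if $(\oo.\oo)=3$ and $\oo^\perp$ is even.
\end{defn}

For such $\oo$ and any $x\in L$, the vector $3x-(\oo.x)\oo\in\oo^\perp$ has square $9(x.x)-3(\oo.x)^2$. Hence
\begin{equation}\label{eq:char}
(x.x)\equiv(\oo.x)\pmod 2 .
\end{equation}

\subsection{Transvections}
Let $e,a\in L$ satisfy $q(e)=(e.a)=0$ and $q(a)\in\Z$. The \emph{Eichler transvection}
\[
t_{e,a}(v):=v+(e.v)\,a-\bigl((a.v)+q(a)(e.v)\bigr)e
\]
preserves $q$, as one sees by expanding, and has inverse $t_{e,-a}$. It is therefore an isometry of $L$. It fixes every vector orthogonal to $e$ and $a$.

\begin{lem}\label{lem:move}
Let $L$ be a unimodular lattice with a distinguished vector $\oo$. Let $(\oo,x_1,\dots,x_s)$ and $(\oo,y_1,\dots,y_s)$ be primitive sequences with the same, possibly singular, Gram matrix. Suppose that some sublattice $U\oplus U\subset L$ is orthogonal to $\oo,x_1,\dots,x_{s-1}$. Then an isometry of $L$ fixes $\oo$ and sends $y_i$ to $x_i$ for all $i$.
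\end{lem}

Note that $U\oplus U$ need not be orthogonal to the last vector $x_s$. This is what will allow us to cancel a plane in Proposition \ref{prop:unique}.

\begin{proof}
By induction on $s$ we may assume $y_i=x_i$ for $i<s$. Let $G$ be the group of isometries fixing each of $\oo,x_1,\dots,x_{s-1}$, and let $N$ be the orthogonal complement of these vectors. Then $q$ is integral on $N$. We must show that $x:=x_s$ and $y:=y_s$ lie in the same $G$-orbit.

Identify $U\oplus U\subset N$ with the integral $2\times2$ matrices, with $q=\det$. Left and right multiplications by $\mathrm{SL}_2(\Z)$, extended by the identity on $(U\oplus U)^\perp$, belong to $G$, and they can make any matrix diagonal. So, after moving $x$ and $y$ separately within their orbits, we may assume that both are orthogonal to the hyperbolic plane of antidiagonal matrices. Let $e,f$ be a hyperbolic pair spanning this plane.

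By primitivity there are $a,b\in N$ with $(a.x)=(b.y)=1$. Subtracting their components in $\langle e,f\rangle$, we make them orthogonal to $e$ and $f$. The vector $w:=x-y$ also lies in $N$ and is orthogonal to $e$ and $f$. Moreover $q(w)=(w.x)$, because $q(x)=q(y)$. Thus $t_{e,a}$, $t_{f,w}$ and $t_{e,b}$ belong to $G$, and
\[
t_{e,a}(x)=x-e,\qquad t_{f,w}(x-e)=y-e=t_{e,b}(y).\qedhere
\]
\end{proof}

\subsection{Hyperbolic planes}
We use three textbook facts \cite[I.2.2, II.2.2, IV.3.2]{Ser73}. A quadratic form in three variables over $\mathbb{F}_p$ has a non-trivial zero (Chevalley--Warning). A zero modulo $p$ with non-zero gradient lifts to a zero over $\Z_p$ (Hensel). A rational quadratic form with a non-trivial zero over $\R$ and over every $\mathbb{Q}_p$ has one over $\mathbb{Q}$ (Hasse--Minkowski).

\begin{lem}\label{lem:split}
An even indefinite lattice $P$ with $r(P)\ge\ell(P)+3$ contains a hyperbolic plane.
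\end{lem}

\begin{proof}
For $R=\Z$ or $\Z_p$, call $u\in P\otimes R$ \emph{good} if $q(u)=0$ and $(u.z)=1$ for some $z\in P\otimes R$. In that case $u$ and $z-q(z)u$ form a hyperbolic pair. So we need a good vector in $P$.

We first show that, for every prime $p$, good vectors generate $P_p:=P\otimes\Z_p$. The radical of the pairing on $P/pP$ is the kernel of $P/pP\to P^\vee/pP^\vee$. It has the same dimension as the cokernel, which is at most $\ell(P)$. Hence some $3$-dimensional subspace meets the radical trivially. Take a non-trivial zero $\bar u$ of $q$ in this subspace. The gradient $(\bar u.-)$ is non-zero, so $\bar u$ lifts to a good vector $u\in P_p$. Complete $u$ to a hyperbolic pair $u,v$. The vectors
\[
v\qquad\text{and}\qquad u+w-q(w)v\quad\bigl(w\in\langle u,v\rangle^\perp\subset P_p\bigr)
\]
are good and generate $P_p$.

As $P$ is indefinite, Hasse--Minkowski now gives a non-zero $e\in P$ with $q(e)=0$. Write $(e.-)=d\lambda$, where $d$ is a positive integer and $\lambda:P\to\Z$ is surjective. For each prime $p\mid d$, the form $\lambda$ takes a unit value on some good vector of $P_p$. Rescaling, we get a good $x_p\in P_p$ with $\lambda(x_p)=1$. The Chinese remainder theorem, applied in the coset $\lambda^{-1}(1)$ of $\ker\lambda$, yields $x\in P$ such that
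\[
\lambda(x)=1\qquad\text{and}\qquad x\equiv x_p\pmod{dP_p}\quad\text{for all }p\mid d.
\]
Then $d\mid q(x)$, and we may set
\[
e':=x-\frac{q(x)}{d}\,e\in P.
\]
Since $(e.x)=d$, we have $q(e')=0$ and $(e'.e)=d$. Modulo any prime $p\mid d$, the linear form $(e'.-)$ agrees with $(x_p.-)$, so it is non-zero. Therefore $(e'.P)=\Z$, and $e'$ is good.
\end{proof}

\section{$M$-polarizable cubic fourfolds}

This section supplies the passage from lattices to moduli, following \cite{Has00} and \cite[Section 4]{YY}. We first check that the choice of $\oo$ in Theorem \ref{thm:intro} is immaterial.

\begin{lem}\label{lem:dist}
Any two distinguished vectors $\oo,\oo'$ of a positive definite lattice $M$ lie in the same $\mathrm{O}(M)$-orbit.
\end{lem}

\begin{proof}
By \eqref{eq:char}, $(\oo.\oo')$ is odd. By Cauchy--Schwarz, either $\oo'=\pm\oo$ or $(\oo.\oo')=\pm1$. Using $-\mathrm{id}$, we reduce to the case $(\oo.\oo')=1$. Then $\delta:=\oo-\oo'$ has square $4$, and $(\delta.M)\subset2\Z$ by \eqref{eq:char}. The reflection $x\mapsto x-\frac12(\delta.x)\delta$ thus preserves $M$, and it sends $\oo$ to $\oo'$.
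\end{proof}

Next we recall the period map. Put
\[
\Lambda:=E_8^{\oplus2}\oplus U^{\oplus2}\oplus\mathrm{I}_{3,0},\qquad h^2:=(1,1,1)\in\mathrm{I}_{3,0},
\]
where $\mathrm{I}_{3,0}$ is $\Z^3$ with the standard pairing. The vector $h^2$ is distinguished. Every cubic fourfold $X$ has a \emph{marking}, that is, an isometry $H^4(X,\Z)\cong\Lambda$ taking $h_X^2$ to $h^2$ \cite[Proposition 2.1.2]{Has00}. A marking turns $H^{3,1}(X)$ into a point, its \emph{period}, of
\[
\{[\omega]\in\mathbb{P}(\Lambda\otimes\mathbb{C})\mid(\omega.h^2)=(\omega.\omega)=0,\ (\omega.\bar\omega)<0\},
\]
and it identifies $A(X)$ with the primitive sublattice $A_\omega:=\Lambda\cap\omega^\perp$. The displayed space parametrizes the oriented negative definite real planes orthogonal to $h^2$. It has two components, exchanged by complex conjugation. Fix one of them, $\CD$. Let $\Gamma\subset\mathrm{O}(\Lambda)$ be the stabilizer of $h^2$, let $\Gamma^+\subset\Gamma$ be the stabilizer of $\CD$, and let $\pi:\CD\to\Gamma^+\backslash\CD$ be the projection.

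For any hyperbolic plane $H\subset\Lambda$ orthogonal to $h^2$, we have
\begin{equation}\label{eq:sigma}
\sigma_H:=(-\mathrm{id}_H)\oplus\mathrm{id}_{H^\perp}\in\Gamma\setminus\Gamma^+ .
\end{equation}
Indeed, $\sigma_H$ reverses the orientation of a plane spanned by a negative vector of $H$ and a negative vector of $\langle H,h^2\rangle^\perp$. In particular, every $X$ has a marking with period in $\CD$, and this defines the period map $\wp:\CC\to\Gamma^+\backslash\CD$.

\begin{thm}[{\cite{Voi86}, \cite[Proposition 2.2.2]{Has00}, \cite[Theorem 1.1]{Laz10}, \cite{Loo09}}]\label{thm:period}
The map $\wp$ is an open immersion of quasi-projective varieties. A point $\pi([\omega])$ lies outside its image exactly when $A_\omega$ has a primitive rank two sublattice that contains $h^2$ and has discriminant $2$ or $6$.
\end{thm}

Recall also that arithmetic quotients of bounded symmetric domains are quasi-projective, and that passing to a subgroup of finite index gives a finite morphism \cite{BB66}. If the group is torsion-free, every holomorphic map from a smooth quasi-projective variety to the quotient is algebraic \cite{Bor72}.

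\begin{lem}\label{lem:locus}
Let $M\subset\Lambda$ be a primitive positive definite sublattice that contains $h^2$ and has no roots. Put
\[
\CD_M:=\{[\omega]\in\CD\mid M\subset A_\omega\},\qquad Z_M:=\wp^{-1}(\pi(\CD_M)).
\]
Then $Z_M$ is an irreducible closed subvariety of $\CC$ of dimension $21-r(M)$. It contains a cubic $X$ with $A(X)=M$ under a suitable marking.
\end{lem}

\begin{proof}
The lattice $P:=M^\perp$ has signature $(21-r(M),2)$, and $\CD_M$ is the space of negative definite planes in $P\otimes\R$. It is a connected bounded symmetric domain of dimension $21-r(M)$. Choose a torsion-free subgroup $\Gamma'\subset\Gamma^+$ of finite index, and let $\Gamma'_M\subset\Gamma'$ be the pointwise stabilizer of $M$. It has finite index in $\mathrm{O}(P)$, because an isometry of $P$ that is trivial modulo $[\Lambda:M\oplus P]$ extends to $\Lambda$ by the identity on $M$. Hence
\[
\Gamma'_M\backslash\CD_M\longrightarrow\Gamma'\backslash\CD\longrightarrow\Gamma^+\backslash\CD
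\]
are morphisms of irreducible varieties. Their fibres are countable, so $\pi(\CD_M)$ is an irreducible constructible set of dimension $21-r(M)$.

The real vectors of a given square that are orthogonal to some point of a given compact subset of $\CD$ form a bounded set. Applying this to the translates of a basis of $M$, we see that the $\Gamma^+$-translates of $\CD_M$ form a locally finite family. So $\pi(\CD_M)$ is closed in the classical topology. Being constructible, it is Zariski closed.

It remains to find a point $[\omega]\in\CD_M$ with $A_\omega=M$ and $\pi([\omega])\in\wp(\CC)$. Any $v\in\Lambda\setminus M$ has a non-zero component in $P\otimes\R$, and this space is spanned by its negative definite planes. So $(v.\omega)=0$ defines a proper analytic subset of $\CD_M$. A point outside these countably many subsets has $A_\omega=M$. Suppose that $\langle h^2,v\rangle\subset M$ has discriminant $3(v.v)-(h^2.v)^2\in\{2,6\}$. Replacing $v$ by $\pm v+kh^2$, we may assume $(h^2.v)\in\{0,2\}$. This forces $(v.v)=2$, which is excluded. Theorem \ref{thm:period} completes the proof.
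\end{proof}

\section{Non-emptiness and irreducibility}

In this section we prove Theorem \ref{thm:intro} in the more precise form of \cite[Theorem 5.1]{YY}. Throughout, $M$ is a positive definite lattice of rank at least $2$ with a distinguished vector $\oo$. Since $\oo$ has square $3$, it is primitive, and we fix a basis $(\oo,m_1,\dots,m_n)$ of $M$. For $k\ge0$ put
\[
\Lambda_k:=\Lambda\oplus\langle e_1,f_1\rangle\oplus\dots\oplus\langle e_k,f_k\rangle,
\]
where the $e_i,f_i$ are hyperbolic pairs. This lattice is unimodular of signature $(21+k,2+k)$, and $h^2$ is distinguished in it. By an \emph{embedding of $(M,\oo)$} into $\Lambda_k$ we mean a primitive isometric embedding that sends $\oo$ to $h^2$.

\begin{thm}\label{thm:main}
Suppose that $M$ has no roots and $r(M)+\ell(M)\le20$. Then $(M,\oo)$ embeds into $\Lambda$, and $\CC_M=Z_{\phi(M)}$ for every such embedding $\phi$. In particular, $\CC_M\subset\CC$ is non-empty, closed and irreducible of codimension $r(M)-1$.
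\end{thm}

We treat the existence of the embedding first and its uniqueness second.

\begin{prop}\label{prop:exist}
If $r(M)\le21$ and $r(M)+\ell(M)\le22$, then $(M,\oo)$ embeds into $\Lambda$.
\end{prop}

\begin{proof}
Put $c_i:=(\oo.m_i)$. By \eqref{eq:char}, the symmetric matrix $\bigl((m_i.m_j)-c_ic_j\bigr)$ has even diagonal, so it equals $(b_{ij}+b_{ji})$ for some integers $b_{ij}$. The vector $\varepsilon:=(1,0,0)\in\mathrm{I}_{3,0}$ satisfies $(\varepsilon.\varepsilon)=(\varepsilon.h^2)=1$. Hence
\[
\oo\longmapsto h^2,\qquad m_i\longmapsto c_i\varepsilon+e_i+\sum_{j=1}^n b_{ij}f_j
\]
defines an isometric map $M\to\Lambda_n$. If a rational combination of these images lies in $\Lambda_n$, then pairing with $f_1,\dots,f_n$ and with $\varepsilon$ shows that its coefficients are integers. So $(M,\oo)$ embeds into $\Lambda_n$.

Now suppose that $(M,\oo)$ is embedded in $\Lambda_k$ for some $k\ge1$. Its orthogonal complement is even of signature $(21+k-r(M),2+k)$. It is thus indefinite, of rank at least $25-r(M)\ge\ell(M)+3$. By \eqref{eq:length} and Lemma \ref{lem:split}, it contains a hyperbolic pair $e,f$. The sequences $(h^2,e_k,f_k)$ and $(h^2,e,f)$ are primitive with the same Gram matrix, and $U^{\oplus2}\subset\Lambda$ is orthogonal to $h^2$ and $e_k$. By Lemma \ref{lem:move}, an isometry of $\Lambda_k$ fixes $h^2$ and sends $e,f$ to $e_k,f_k$. It carries $M$ into $\langle e_k,f_k\rangle^\perp=\Lambda_{k-1}$. After $n$ such steps we reach $\Lambda_0=\Lambda$.
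\end{proof}

Together with Lemma \ref{lem:locus}, this recovers \cite[Corollary 5.5]{YY}.

\begin{cor}\label{cor:realize}
If $M$ has no roots, $r(M)\le21$ and $r(M)+\ell(M)\le22$, then $(M,\oo)\cong(A(X),h_X^2)$ for some cubic fourfold $X$.
\end{cor}

\begin{prop}\label{prop:unique}
Suppose that $r(M)+\ell(M)\le20$, and let $\phi,\psi$ be embeddings of $(M,\oo)$ into $\Lambda$. Then $\phi=\gamma\circ\psi$ for some $\gamma\in\Gamma^+$.
\end{prop}

\begin{proof}
The lattice $\phi(M)^\perp\subset\Lambda$ is even of signature $(21-r(M),2)$. It is thus indefinite, of rank $23-r(M)\ge\ell(M)+3$. By \eqref{eq:length} and Lemma \ref{lem:split}, it contains a hyperbolic plane $H$. In $\Lambda_1$ consider the primitive sequences
\[
\bigl(h^2,\phi(m_1),\dots,\phi(m_n),e_1\bigr)\qquad\text{and}\qquad\bigl(h^2,\psi(m_1),\dots,\psi(m_n),e_1\bigr).
\]
They have the same Gram matrix, and $H\oplus\langle e_1,f_1\rangle$ is orthogonal to all but the last member of the first. Lemma \ref{lem:move} gives $g\in\mathrm{O}(\Lambda_1)$ with $g\circ\psi=\phi$ and $g(e_1)=e_1$. The isometry $\gamma$ that $g$ induces on $e_1^\perp/\Z e_1=\Lambda$ satisfies $\gamma\circ\psi=\phi$, and in particular it lies in $\Gamma$. If $\gamma\notin\Gamma^+$, replace it by $\sigma_H\circ\gamma$. This lies in $\Gamma^+$ by \eqref{eq:sigma}, and $\sigma_H$ fixes $\phi(M)$ pointwise.
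\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An embedding $\phi$ exists by Proposition \ref{prop:exist}, and $Z_{\phi(M)}\subset\CC_M$ by definition. Conversely, let $[X]\in\CC_M$, and choose a marking with period $[\omega]\in\CD$. There is a primitive embedding $\psi:M\hookrightarrow A_\omega\subset\Lambda$ whose image contains $h^2$. The vector $\psi^{-1}(h^2)$ is distinguished in $M$, so by Lemma \ref{lem:dist} we may assume $\psi(\oo)=h^2$. By Proposition \ref{prop:unique}, $\phi=\gamma\circ\psi$ with $\gamma\in\Gamma^+$. Then $\phi(M)\subset A_{\gamma\omega}$, whence $[X]\in Z_{\phi(M)}$. Thus $\CC_M=Z_{\phi(M)}$, and Lemma \ref{lem:locus} gives the remaining assertions.
\end{proof}

\begin{rem}
In Proposition \ref{prop:unique} the inequality serves only to produce $H$. So the conclusion of Theorem \ref{thm:main} holds for every $(M,\oo)$ without roots that has one embedding into $\Lambda$ whose orthogonal complement contains a hyperbolic plane.
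\end{rem}

\end{document}
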